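\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Full nonlocality and unextendible product sets]{Full nonlocality of mixed states and unextendible sets of product vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that some tensor power of a quantum state wins a pseudo-telepathy game if and only if the kernel of some tensor power contains an unextendible set of product vectors. This holds for all mixed states and any number of parties, and it extends a recent theorem of Renner, Lobo, Konderak, Augusiak, and Ac\'in on bipartite pure states. In particular, pseudo-telepathy is possible with a state that has no distillable secret key, and with a state that is separable across every bipartition. We also use the criterion to identify full nonlocality with maximal steering in the many-copy setting, and to find the exact ranks at which a generic state has these properties.
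\end{abstract}

\maketitle

\section{Introduction}

A violation of a Bell inequality shows that local hidden variables cannot account for every run of an experiment, but they may still account for most runs. The largest such fraction is the local content of Elitzur, Popescu, and Rohrlich \cite{EPR}, and correlations with no local content are called fully nonlocal. The familiar examples come from pseudo-telepathy games, which entangled players always win and classical players cannot; see \cite{BBT} for a survey.

It is natural to ask which states support such correlations. Maximally entangled states do \cite{BKP}, whereas the other pure states of two qubits do not \cite{EPR}. Since nonlocality can be activated by tensor powers \cite{Pal}, one may also allow joint measurements on several copies. Renner, Lobo, Konderak, Augusiak, and Ac\'in recently proved that every entangled bipartite pure state then becomes fully nonlocal \cite{RLKAA}. This cannot hold for all entangled mixed states, as every tensor power of an invertible state dominates a multiple of the identity. In Theorem \ref{thm:main}, we characterize the mixed states for which it does hold, with any number of parties. The criterion is algebraic, and it refers to no measurement or game.

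The criterion is met by some very weakly entangled states. States with positive partial transpose (PPT) can violate Bell inequalities \cite{VB14, YO}, as can three-qubit states that are separable across every bipartition \cite{VB12}, but the violations in these works are very small. Every distillable state has a Bell nonlocal tensor power \cite{Dist1, Dist2}, although that conclusion does not give full nonlocality. At the other extreme, there are now entangled states from which not even a secret bit can be distilled \cite{OAI}. We show in Corollary \ref{cor:key} that such a state can win, with certainty, games whose classical value is arbitrarily small.

The rest of the introduction fixes terminology. Section \ref{sec:unext} proves the characterization and relates it to steering. Section \ref{sec:bound} applies it to bound entangled states. In Section \ref{sec:rank}, we evaluate the criterion for bipartite states with a qubit factor and for generic states of each rank, and Proposition \ref{prop:twocopies} shows that its tensor power cannot be dropped in general.

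\subsection{Preliminaries and notation}

Fix $k \geq 2$ and $H = H_1 \otimes \cdots \otimes H_k$, where $H_j$ is a complex Hilbert space of finite dimension $d_j \geq 2$, and set $D = d_1 \cdots d_k$. Inner products are linear in the second variable. A state is an operator $\rho \succeq 0$ on $H$ of trace one, and a POVM is a finite family of positive semidefinite operators with sum $I$. We regard $\rho^{\otimes n}$ as a state of the same $k$ parties, where party $j$ holds $H_j^{\otimes n}$.

\begin{definition}
A \textbf{Bell experiment} on $\rho$ gives party $j$ a POVM $(E^j_{o|x})_o$ for each $x$ in a finite set of questions. Its correlation is
\[ p(o_1, \ldots, o_k \,|\, x_1, \ldots, x_k) \, = \, \Tr\big[ \rho \, (E^1_{o_1|x_1} \otimes \cdots \otimes E^k_{o_k|x_k}) \big]. \]
In a \textbf{deterministic strategy}, each $o_j$ is a function of $x_j$ alone, and a correlation is \textbf{local} if it is a mixture of deterministic strategies. The \textbf{local content} of $p$ is the largest $\lambda$ such that $p \geq \lambda q$ entrywise for some local $q$. We write $\ell(\rho)$ for the infimum of the local content over all Bell experiments on $\rho$, and call $\rho$ \textbf{fully nonlocal} if $\ell(\rho) = 0$.
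\end{definition}

\begin{definition}
A state $\rho$ is \textbf{pseudo-telepathic} if some game with finitely many questions and answers is won with probability one by a Bell experiment on $\rho$, but by no deterministic strategy.
\end{definition}

A pseudo-telepathic state is fully nonlocal, because if $p$ always wins and $p \geq \lambda q$ with $\lambda > 0$, then $q$ always wins. The converse fails for a maximally entangled pair of qubits \cite{BKP, BMT}.

\begin{definition}
A \textbf{product vector} is a nonzero vector $a_1 \otimes \cdots \otimes a_k$ with $a_j \in H_j$. A set of product vectors is \textbf{unextendible} if no product vector is orthogonal to all of its members. We say that $\rho$ has \textbf{unextendible kernel} if $\ker \rho$ contains an unextendible set of product vectors.
\end{definition}

Such a set can be taken finite, by passing to a subset with the same span. In contrast with the unextendible product bases of \cite{BDMSST}, its members need not be mutually orthogonal; see also \cite{Pit}. Note that a product vector for $\rho^{\otimes n}$ has one factor in each $H_j^{\otimes n}$, and these factors may be entangled across the copies.

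\section{Unextendibility}\label{sec:unext}

The pure state theorem of \cite{RLKAA} leaves the following problem.

\begin{question}\label{ques:main}
Which mixed states have a fully nonlocal tensor power? Which have a pseudo-telepathic tensor power?
\end{question}

Theorem \ref{thm:main} answers both parts. The main obstacle is that unextendibility concerns spanning sets, whereas a measurement requires a decomposition of the identity.

\begin{definition}
Let $(V^z)_{z \in S}$ be a finite family of subspaces of a nonzero Hilbert space $L$. The family \textbf{spans} if $\sum_z V^z = L$. It \textbf{carries a POVM} if there is a POVM $(E_z)_{z \in S}$ on $L$ with $\ran E_z \subseteq V^z$ for all $z$.
\end{definition}

The empty family has neither property, and both properties persist when members are added. Both also obey the following composition rule.
\begin{equation}\label{eq:compose}
\parbox{0.86\textwidth}{If $(V^z)_{z \in S}$ has the property in $L$, and $(W^{z,u})_{u \in S_z}$ has it in $L'$ for every $z \in S$, then $(V^z \otimes W^{z,u})_{z \in S,\, u \in S_z}$ has it in $L \otimes L'$.}
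\end{equation}
This is clear for spanning, and for POVMs one uses the products $E_z \otimes F_{z,u}$.

To say that $(V^z)$ carries a POVM is to say that states with supports $(V^z)^\perp$ are antidistinguishable. For pure states, sufficient conditions and many-copy results appear in \cite{PBR, JRS, Roy}, and the idea of deriving full nonlocality from antidistinguishability is taken from \cite{RLKAA}. We need a sufficient condition that allows any rank and makes no assumption on pairwise overlaps.

\begin{lemma}\label{lem:povm}
Let $(Q_z)_{z \in S}$ be finitely many orthogonal projections on a finite-dimensional space $L$. If some convex combination $T = \sum_z \mu_z Q_z$ has $\|T\| \leq 1/4$, then $(\ker Q_z)_{z \in S}$ carries a POVM.
\end{lemma}

\begin{proof}
Set $P_z = I - Q_z$, and define a linear map on the self-adjoint operators by
\[ R(X) \, = \, X - \sum_z \mu_z P_z X P_z \, = \, TX + XT - \sum_z \mu_z Q_z X Q_z. \]
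The last sum lies between $-\|X\| T$ and $\|X\| T$, so $\|R(X)\| \leq \frac34 \|X\|$. Also, $R(I) = T$. Hence $X = \sum_{m \geq 0} R^m(I)$ converges to a self-adjoint operator with $X - R(X) = I$ and
\[ \|X - I\| \, \leq \, \frac14 \sum_{m \geq 0} \left( \frac34 \right)^m \, = \, 1. \]
Thus $X \succeq 0$, and $E_z = \mu_z P_z X P_z$ is the desired POVM.
\end{proof}

We will pass from spanning sets to POVMs one party at a time. The next definition records the intermediate stages.

\begin{definition}
A \textbf{null system} for $\rho$ consists of a finite set $Z$ and subspaces $V_j^z \subseteq H_j$ such that
\[ V_1^z \otimes \cdots \otimes V_k^z \, \subseteq \, \ker \rho \qquad \text{for all } z \in Z. \]
Let $J \subseteq \{1, \ldots, k\}$. The system is \textbf{$J$-unavoidable} if for every coloring $\chi: Z \to \{1, \ldots, k\}$, there is a color $j$ such that the family $(V_j^z)_{\chi(z) = j}$ carries a POVM, if $j \in J$, or spans, if $j \notin J$.
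\end{definition}

\begin{proposition}\label{prop:step}
Suppose $\rho$ has a $J$-unavoidable null system, and let $h \notin J$. Then some tensor power of $\rho$ has a $(J \cup \{h\})$-unavoidable null system.
\end{proposition}

\begin{proof}
Let $Q_z$ be the orthogonal projection onto $(V_h^z)^\perp$. If $S \subseteq Z$ and $(V_h^z)_{z \in S}$ spans, then no unit vector is fixed by all $Q_z$ with $z \in S$, so their average has norm less than one. As $Z$ is finite, there is a single $\theta \in (0,1)$ such that
\begin{equation}\label{eq:gap}
\frac{1}{|S|} \sum_{z \in S} Q_z \, \preceq \, \theta I \qquad \text{whenever } (V_h^z)_{z \in S} \text{ spans}.
\end{equation}
Fix $n$ with $\theta^n \leq 1/4$. For a word $w = z_1 \cdots z_n \in Z^n$, define
\[ W_j^w \, = \, V_j^{z_1} \otimes \cdots \otimes V_j^{z_n} \qquad \text{for } j \neq h, \]
and
\[ W_h^w \, = \, \ker (Q_{z_1} \otimes \cdots \otimes Q_{z_n}) \, = \, \sum_{i=1}^n H_h^{\otimes (i-1)} \otimes V_h^{z_i} \otimes H_h^{\otimes (n-i)}. \]
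The tensor product of the $i$th summand with the spaces $W_j^w$, $j \neq h$, is annihilated by the $i$th copy of $\rho$. So, these subspaces form a null system for $\rho^{\otimes n}$.

For $j \neq h$, let \emph{property $j$} mean carrying a POVM if $j \in J$, and spanning otherwise. Fix a coloring $\chi$ of $Z^n$, and assume that for every $j \neq h$, the family $(W_j^w)_{\chi(w) = j}$ lacks property $j$. We must show that $(W_h^w)_{\chi(w) = h}$ carries a POVM. We use backward induction, as in Zermelo's theorem on finite games.

For $j \neq h$, call a word $v$ of length $m \leq n$ \emph{$j$-good} if the family
\[ \big( V_j^{u_1} \otimes \cdots \otimes V_j^{u_{n-m}} \, : \, u \in Z^{n-m}, \ \chi(vu) = j \big) \]
has property $j$ in $H_j^{\otimes (n-m)}$. The empty tensor product is $\CC$, so a word of length $n$ is $j$-good exactly when it has color $j$. Call $v$ \emph{free} if it is not $j$-good for any $j \neq h$. The empty word is free by assumption, and free words of length $n$ have color $h$.

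Let $v$ be free of length less than $n$, and set $S_v = \{z \in Z : vz \text{ is free}\}$. We claim that $(V_h^z)_{z \in S_v}$ spans. Give the elements of $S_v$ color $h$, and give every other $z \in Z$ a color $j \neq h$ for which $vz$ is $j$-good. If the subspaces $V_j^z$ with $z$ of color $j$ had property $j$ for some $j \neq h$, then \eqref{eq:compose} would make $v$ a $j$-good word. Since $v$ is free, the color supplied by $J$-unavoidability must be $h$, which proves the claim.

Now define an operator $T_v \succeq 0$ on $H_h^{\otimes (n-m)}$ for each free word $v$ of length $m$. Set $T_v = 1$ if $m = n$, and otherwise set
\[ T_v \, = \, \frac{1}{|S_v|} \sum_{z \in S_v} Q_z \otimes T_{vz}. \]
By the claim and \eqref{eq:gap}, downward induction gives $T_v \preceq \theta^{n-m} I$. The operator attached to the empty word therefore has norm at most $1/4$. It is a convex combination of the projections $Q_{z_1} \otimes \cdots \otimes Q_{z_n}$ over words of color $h$, so Lemma \ref{lem:povm} completes the proof.
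\end{proof}

Once every party has been treated, the game is simple. Each player chooses an element from a list, and the players lose only if they all choose the same element.

\begin{proposition}\label{prop:game}
If $\rho$ has a $\{1, \ldots, k\}$-unavoidable null system, then $\rho$ is pseudo-telepathic.
\end{proposition}

\begin{proof}
The questions for party $j$ are the subsets $x \subseteq Z$ for which $(V_j^z)_{z \in x}$ carries a POVM. The constant coloring $j$ shows that $Z$ is one such subset. The referee draws the questions uniformly and independently. The parties win if their answers satisfy $o_j \in x_j$ for every $j$, and $o_1, \ldots, o_k$ are not all equal.

On question $x$, let party $j$ measure a POVM carried by $(V_j^z)_{z \in x}$. The joint effect for the answer $(z, \ldots, z)$ has range in $\ker \rho$, so this strategy always wins.

Suppose a deterministic strategy always wins. For each $z \in Z$, some party $j$ never answers $z$, since every tuple of questions occurs. Give $z$ such a color $j$. By unavoidability, for some $j$ the set $x$ of elements of color $j$ is a question for party $j$. That party must answer with an element of $x$, which contradicts the choice of coloring.
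\end{proof}

In the other direction, a single product vector yields a bound that is uniform over all Bell experiments. This vector need not belong to the range of $\rho$.

\begin{proposition}\label{prop:converse}
If $\rho$ does not have unextendible kernel, then $\ell(\rho) > 0$.
\end{proposition}

\begin{proof}
Choose unit vectors $\alpha_j \in H_j$ such that $\alpha_1 \otimes \cdots \otimes \alpha_k$ is orthogonal to every product vector in $\ker \rho$. For unit vectors $a_j$, write $a = a_1 \otimes \cdots \otimes a_k$ and
\[ f(a_1, \ldots, a_k) = \langle a, \rho a \rangle, \qquad g(a_1, \ldots, a_k) = \prod_{j=1}^k |\langle \alpha_j, a_j \rangle|^2. \]
These are nonnegative real polynomials on a compact semialgebraic set, and every zero of $f$ is a zero of $g$. Under these hypotheses, the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $c > 0$ and an integer $m \geq 1$ with $f \geq c g^m$.

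Consider any Bell experiment. For each effect of party $j$, fix a spectral decomposition $E^j_{o|x} = \sum_t w_{o,t} \, a_{o,t} a_{o,t}^*$ with unit vectors $a_{o,t}$, and set
\[ r_j(o|x) \, = \, \sum_t w_{o,t} \, |\langle \alpha_j, a_{o,t} \rangle|^{2m}. \]
The effects sum to $I$, so $\sum_{o,t} w_{o,t} = d_j$ and $\sum_{o,t} w_{o,t} |\langle \alpha_j, a_{o,t} \rangle|^2 = 1$. Jensen's inequality then gives $\sum_o r_j(o|x) \geq d_j^{1-m}$. Let $q_j(\cdot|x)$ be the probability distribution proportional to $r_j(\cdot|x)$. Applying $f \geq c g^m$ term by term, we obtain
\[ p(o_1, \ldots, o_k \,|\, x_1, \ldots, x_k) \, \geq \, c \prod_j r_j(o_j|x_j) \, \geq \, c D^{1-m} \prod_j q_j(o_j|x_j). \]
The last product is a local correlation, and $c$ and $m$ do not depend on the experiment. Hence $\ell(\rho) \geq c D^{1-m}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho$ be a state of $k \geq 2$ parties. The following are equivalent.
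\begin{enumerate}
\item Some tensor power of $\rho$ is pseudo-telepathic.
\item Some tensor power of $\rho$ is fully nonlocal.
\item Some tensor power of $\rho$ has unextendible kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that (1) implies (2), and Proposition \ref{prop:converse} shows that (2) implies (3).

Assume (3). After replacing $\rho$ by a tensor power, there is a finite unextendible set $\{a_1^z \otimes \cdots \otimes a_k^z : z \in Z\} \subseteq \ker \rho$. The lines $V_j^z = \CC a_j^z$ form a null system, and the partition argument of \cite{BDMSST} shows that it is $\emptyset$-unavoidable. Indeed, if some coloring had no spanning color, we could choose for each $j$ a nonzero $\alpha_j$ orthogonal to all $a_j^z$ with $z$ of color $j$. Then $\alpha_1 \otimes \cdots \otimes \alpha_k$ would be orthogonal to the whole set.

Applying Proposition \ref{prop:step} once for each party produces a tensor power with a $\{1, \ldots, k\}$-unavoidable null system. Proposition \ref{prop:game} now gives (1).
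\end{proof}

\begin{remark}
Every pure state $\psi \psi^*$ that is not a product state has unextendible kernel. Otherwise, the zeros of the multilinear form $\langle \psi, a_1 \otimes \cdots \otimes a_k \rangle$ would be zeros of some nonzero form $\prod_j \langle \alpha_j, a_j \rangle$. By the Nullstellensatz and unique factorization, the two forms would be proportional, making $\psi$ a product vector. Theorem \ref{thm:main} thus contains the many-copy theorem of \cite{RLKAA}.
\end{remark}

For $k = 2$, the criterion also compares nonlocality with steering. Given finitely many POVMs for the first party, set $\sigma_{o|x} = \Tr_1 [(E_{o|x} \otimes I) \rho]$. Call $\rho$ \textbf{maximally steerable} by the first party if the POVMs can be chosen so that no function $x \mapsto o(x)$ and nonzero $\sigma \succeq 0$ satisfy $\sigma \preceq \sigma_{o(x)|x}$ for all $x$. This says that the steering weight of \cite{SNC} equals one.

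\begin{corollary}\label{cor:steer}
A bipartite state has a pseudo-telepathic tensor power if and only if it has a tensor power that is maximally steerable by the first party. Consequently, the latter condition is symmetric in the two parties.
\end{corollary}

\begin{proof}
Suppose $\rho$ is pseudo-telepathic, and use the first party's POVMs from a winning experiment. If $0 \neq \sigma \preceq \sigma_{o(x)|x}$ for all $x$, where $\sigma \succeq 0$, choose for each question $y$ of the second party an answer $o'(y)$ with $\Tr(\sigma E^2_{o'(y)|y}) > 0$. Then $p(o(x), o'(y) \,|\, x, y) > 0$ for all $x$ and $y$, so this deterministic strategy always wins. This is impossible, so $\rho$ is maximally steerable.

Conversely, it suffices by Theorem \ref{thm:main} to show that a maximally steerable state $\rho$ has unextendible kernel. Suppose $\alpha \otimes \beta \neq 0$ is orthogonal to all product vectors in $\ker \rho$. For each $x$, choose $o(x)$ such that $E = E_{o(x)|x}$ has $\langle \alpha, E \alpha \rangle > 0$. If $b \in \ker \sigma_{o(x)|x}$, then $\Tr[\rho (E \otimes b b^*)] = 0$. Hence $E \alpha \otimes b \in \ker \rho$, which forces $\langle \beta, b \rangle = 0$. So $\beta \in \ran \sigma_{o(x)|x}$ for each of the finitely many $x$, and $\sigma = \varepsilon \beta \beta^*$ contradicts maximal steerability for small $\varepsilon > 0$.
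\end{proof}

\section{Bound Entanglement}\label{sec:bound}

Unextendible product bases were previously connected to Bell inequalities in \cite{ASHKLA}, where they produce inequalities that no quantum state violates. Theorem \ref{thm:main} shows that they produce pseudo-telepathy as well, since the state supported on the complement of such a basis has unextendible kernel. The following consequence strengthens the nonlocality found in \cite{VB12} to full nonlocality, at the cost of larger dimension.

\begin{corollary}\label{cor:shifts}
There is a pseudo-telepathic state of three parties that is separable across each of the three bipartitions.
\end{corollary}

\begin{proof}
Write $e_\pm = (e_0 \pm e_1)/\sqrt{2} \in \CC^2$. It is shown in \cite{BDMSST} that the vectors
\[ e_0 \otimes e_1 \otimes e_+, \quad e_1 \otimes e_+ \otimes e_0, \quad e_+ \otimes e_0 \otimes e_1, \quad e_- \otimes e_- \otimes e_- \]
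are unextendible, and that the normalized projection onto their orthogonal complement is separable across each bipartition. Tensor powers retain this separability, and one of them is pseudo-telepathic by Theorem \ref{thm:main}.
\end{proof}

We next consider the distillable key $K_D(\rho)$. This is the optimal rate at which two parties can extract secret bits from copies of $\rho$ by local operations and two-way public communication, against an eavesdropper who holds a purification. We use the following result of \cite{OAI}; its construction is reproduced with an independent certificate in \cite[Section S13]{DBH}.

\begin{theorem}[\cite{OAI}]\label{thm:oai}
There is a PPT state $\omega$ on $\CC^{10} \otimes \CC^{10}$ with $K_D(\omega) = 0$ whose kernel contains twenty vectors $a_i \otimes b_i$, such that any ten of the $a_i$ span $\CC^{10}$ and any ten of the $b_i$ span $\CC^{10}$.
\end{theorem}

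The vanishing of the key is the main theorem of \cite{OAI}, and the twenty vectors are those used there to prove that $\omega$ is entangled. Only the next corollary depends on this result.

\begin{corollary}\label{cor:key}
There is a pseudo-telepathic bipartite PPT state with zero distillable key. Moreover, there is $c > 0$ such that for arbitrarily large $d$, some PPT state on $\CC^d \otimes \CC^d$ with zero distillable key wins with certainty a game of classical value at most $d^{-c}$.
\end{corollary}

\begin{proof}
A product vector is orthogonal to at most $9 + 9$ of the twenty vectors, so $\omega$ has unextendible kernel. By Theorem \ref{thm:main}, some $\omega^{\otimes n}$ wins with certainty a game $G$ of classical value less than one. Raz's parallel repetition theorem \cite{Raz} gives $\gamma \in (0,1)$ such that $m$ parallel rounds of $G$ have classical value at most $\gamma^m$. The state $\omega^{\otimes nm}$ wins all $m$ rounds with certainty, and its local dimension is $d = 10^{nm}$. It is PPT, and it has no distillable key because a protocol on its copies is a protocol on copies of $\omega$.
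\end{proof}

\begin{remark}
The definition of $K_D$ allows the parties to trust their devices. Thus, a perfect score in a pseudo-telepathy game does not guarantee that any secret key can be distilled from the underlying state, whether or not the protocol is device independent.
\end{remark}

\section{Rank Conditions}\label{sec:rank}

If $\ran \rho$ contains a product vector $\alpha$, then $\alpha^{\otimes n}$ is orthogonal to $\ker \rho^{\otimes n}$ for every $n$, so the conditions of Theorem \ref{thm:main} fail. When one of two parties holds a qubit, there is no other obstruction.

\begin{corollary}\label{cor:qubit}
A state on $\CC^2 \otimes \CC^d$ has a pseudo-telepathic tensor power if and only if its range contains no product vector.
\end{corollary}

\begin{proof}
Suppose $\ran \rho$ contains no product vector. For nonzero $a \in \CC^2$, the restriction $M(a)$ of $a^T \otimes I$ to $\ran \rho$ is then injective. Also, $\overline{a} \otimes b \in \ker \rho$ exactly when $b \perp \ran M(a)$.

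Let $\alpha \neq 0$, and suppose $\alpha \otimes \beta$ is orthogonal to all product vectors in $\ker \rho$. Then $\beta \in \ran M(a)$ whenever $a^T \alpha \neq 0$. As $M(a)$ has constant rank, this extends by continuity to all $a \neq 0$. The unique solution $v(a)$ of $M(a) v(a) = \beta$ is holomorphic and homogeneous of degree $-1$. Hence $a_1 v(a)$ and $a_2 v(a)$ define holomorphic maps on $\PP^1$, which are constant. Each vanishes at a point, so $v = 0$ and $\beta = 0$. Thus $\rho$ has unextendible kernel, and Theorem \ref{thm:main} applies.
\end{proof}

In general, the conditions of Theorem \ref{thm:main} depend only on $\ker \rho$. Below, ``almost every'' refers to the unitarily invariant measure on kernels of a given dimension.

\begin{theorem}\label{thm:generic}
Set $s = \sum_j (d_j - 1)$ and fix $1 \leq r \leq D$. If $r \leq \min\{s, \, D - s - 1\}$, then almost every state of rank $r$ has a pseudo-telepathic tensor power. Otherwise, almost every state of rank $r$ has no fully nonlocal tensor power.
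\end{theorem}

\begin{proof}
The product vectors form the Segre variety $\Sigma \subseteq \PP^{D-1}$, which is irreducible, has dimension $s$, and spans $\PP^{D-1}$.

Suppose first that $r \leq \min\{s, D-s-1\}$. If an irreducible projective variety of positive dimension spans its ambient space, then a general hyperplane section spans the hyperplane, and that section is irreducible when the variety has dimension at least two \cite[Proposition 18.10]{Har}. Applying this $r$ times shows that a general subspace $K$ of codimension $r$ is spanned by its product vectors. Moreover, $(r - 1) + s < D - 1$, so $\PP(K^\perp)$ misses $\Sigma$ for almost every $K$. A state with such a kernel $K$ has unextendible kernel, and Theorem \ref{thm:main} applies.

If $r \geq D - s$, then $\PP(\ran \rho)$ meets $\Sigma$ for dimension reasons, so no tensor power is fully nonlocal.

Finally, suppose $r \geq s + 1$. If $K = \ker \rho$, then $\ker \rho^{\otimes n}$ is the kernel $K_n$ of the quotient map $H^{\otimes n} \to (H/K)^{\otimes n}$. Since Segre varieties are projective, the set $B_n$ of those $K$ for which $K_n$ contains a product vector is Zariski closed in the Grassmannian. We claim that it is a proper subset. Identify $H_j$ with the polynomials in one variable of degree less than $d_j$. The kernel of the multiplication map $f_1 \otimes \cdots \otimes f_k \mapsto f_1 \cdots f_k$ has codimension $s + 1$, so it contains a subspace $K$ of codimension $r$. A product vector in $K_n$ would give $k$ nonzero polynomials in $n$ variables with product zero, which is impossible. So each $B_n$ has measure zero. For $K$ outside $\bigcup_n B_n$, no tensor power has unextendible kernel.
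\end{proof}

For two parties with $d_1, d_2 \geq 3$, the threshold is $r = d_1 + d_2 - 2$.

\subsection{Unextendibility that requires two copies}

In all of the examples so far, the unextendible set lies in the kernel of a single copy. This need not be the case.

\begin{proposition}\label{prop:twocopies}
There is a state $\rho$ of rank $11$ on $\CC^6 \otimes \CC^6$ such that $\rho^{\otimes 2}$ has unextendible kernel, but $\rho$ does not.
\end{proposition}

\begin{proof}
For $1 \leq i \leq 10$, set $v_i = (1, i, \ldots, i^5)$. Vandermonde determinants show that any six of the $v_i$ span $\CC^6$, and that the span $N$ of the vectors $v_i \otimes v_i$ has dimension $10$. For a five-element set $A \subseteq \{1, \ldots, 10\}$, let $u_A$ be the coefficient vector of $\prod_{i \in A} (t - i)$. It spans the orthogonal complement of $\{v_i : i \in A\}$. All of these vectors have the same alternating pattern of signs, so
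\begin{equation}\label{eq:signs}
u_A^T u_B \, > \, 0 \qquad \text{for all } A \text{ and } B.
\end{equation}

Let $U = N^\perp$, with orthogonal projection $\pi$. This space has dimension $26$ and a real basis, so the bilinear form $X^T Y$ is nondegenerate on it. The nonzero vectors $\pi(a \otimes b)$ determine a constructible set $\Gamma \subseteq \PP(U)$ of dimension at most $10$.

Choose an isotropic subspace $S \subseteq U$ of dimension $11$, and let $S' \subseteq U$ be its annihilator for the bilinear form. Then $\dim S' = 15 > 13$, so $S'$ is not isotropic. The complex special orthogonal group of $U$ has two orbits on $\PP(U)$, the isotropic quadric and its complement, and $\PP(S')$ meets each orbit in codimension $11$. By Kleiman's transversality theorem \cite{Kle}, a general translate of a subvariety of a homogeneous space misses any fixed subvariety whose dimension is less than its codimension. After translating $S$, we may therefore assume $\PP(S') \cap \Gamma = \emptyset$.

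Let $\rho$ be a state with kernel $N \oplus S'$. This kernel is the bilinear annihilator of $S$ in $\CC^6 \otimes \CC^6$, so $\ran \rho = \overline{S}$. By construction, every product vector in $\ker \rho$ lies in $N$, and hence is orthogonal to $u_A \otimes u_{A^c}$. Thus $\rho$ does not have unextendible kernel.

Now let $\Omega = \sum_{t=1}^6 e_t \otimes e_t$, regarded as a vector in the two copies held by one party. For $X, Y \in S$, regrouping the factors gives
\[ \langle \overline{X} \otimes \overline{Y}, \, \Omega \otimes \Omega \rangle \, = \, X^T Y \, = \, 0, \]
so $\Omega \otimes \Omega$ is a product vector in $\ker \rho^{\otimes 2}$. Suppose a product vector $\alpha \otimes \beta$, with $\alpha, \beta \in \CC^6 \otimes \CC^6$, is orthogonal to all product vectors in this kernel. These include $(v_i \otimes a) \otimes (v_i \otimes b)$ for all $a$ and $b$. So, for each $i$, one of $\alpha$ and $\beta$ is orthogonal to $v_i \otimes \CC^6$. Each alternative holds for at most five indices, which forces $\alpha \in u_A \otimes \CC^6$ and $\beta \in u_{A^c} \otimes \CC^6$ for some $A$. The same argument applies to the second copy. Up to nonzero scalars, we conclude that $\alpha = u_A \otimes u_B$ and $\beta = u_{A^c} \otimes u_{B^c}$. By \eqref{eq:signs}, $\alpha \otimes \beta$ is not orthogonal to $\Omega \otimes \Omega$, a contradiction.
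\end{proof}

For a state with rational entries, unextendibility of the kernel of any fixed tensor power is decidable by quantifier elimination. We have no bound on the power needed in condition (3) of Theorem \ref{thm:main}, and the theorem does not determine which states are pseudo-telepathic with a single copy.

\begin{question}
If some tensor power of $\rho$ has unextendible kernel, is the least such power bounded in terms of $d_1, \ldots, d_k$?
\end{question}

\end{document}
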